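# Cutting planes, branching, certifying ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper opens with a short history of branch-and-cut for spin glasses and of the easy–hard transition reported for it on the Bethe lattice. Section 2 defines the size of the search tree and states the results. Section 3 proves that the tree is exponentially large at every fixed mean coupling, even deep in the ferromagnetic phase. Section 4 locates the true transition, at $\mathbb E J^+/\mathbb E J^-=\ln N/\ln(z-1)$, and shows that one spectral cutting plane restores a polynomial running time at large fixed mean coupling. Section 5 treats lattices in three or more dimensions and the Sherrington–Kirkpatrick model.

## 1. Introduction

The theme of this paper is whether the running time of an exact algorithm follows the phase diagram of the system it is applied to. For spin glasses the natural test case is branch-and-cut. It rests on the cycle inequalities of Barahona and Mahjoub [2] and has been used for ground states since the work of Barahona, Grötschel, Jünger and Reinelt [3].

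In 2003 Liers, Palassini, Hartmann and Jünger [4] ran it on random $z$-regular graphs with up to 1280 spins and Gaussian couplings of mean $\mu$. They placed the transition from spin glass to ferromagnet at $\mu=0.77(2)$ for $z=4$ and $\mu=0.56(2)$ for $z=6$. Near these values the median running time changed sharply, and deep in the ferromagnet it appeared to be polynomial. The review by Caracciolo, Hartmann, Kirkpatrick and Weigel [1] reports this easy–hard transition and presents branch-and-cut as the strongest exact method for hard instances. That account, which rests on measured running times, is the part of the review improved here.

Rigorous work has mostly concerned the value of the relaxation. Poljak and Tuza [5] showed that cycle inequalities give a poor bound for the maximum cut of a sparse random graph. This was extended to Sherali–Adams relaxations in [6, 7], and recovery of planted partitions by the cycle relaxation was studied in [9]. To our knowledge, neither the location of the transition seen in [4] nor the size of the search tree for spin-glass ensembles had been determined.

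We prove that the transition is sharp but is not tied to the magnetic one. A negative bond can only be accounted for by frustrated cycles, and almost all of these have length at least about $\ln N/\ln(z-1)$. The positive bonds must carry these cycles, and their capacity runs out at a mean coupling that diverges as $\sqrt{2\ln\ln N}$. At fixed $\mu$ there is therefore no easy phase. We then create one by adding a single inequality of a different kind.

Several tools are borrowed. The fractional points of Section 3 follow [5–7], and the decomposition along long paths goes back to [8]. Disjoint gadgets are a known source of large search trees [10]. Section 4 uses half-integrality and persistency from roof duality [12] and the flow viewpoint of Leighton and Rao [11]. Eigenvalue certificates for planted cuts are due to Boppana [13] and, on the core of a sparse graph, to Coja-Oghlan [14].

## 2. The size of the search tree

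Consider spins $s_i=\pm1$ on a graph $G=(V,E)$ with $N$ sites. In terms of the *cut* $x_{ij}(s)=(1-s_is_j)/2$, the energy is

$$\mathcal H(s)=-\sum_{ij\in E}J_{ij}s_is_j=2\,J\cdot x(s)-\sum_{e\in E}J_e .$$

Put $W^*=\min_s J\cdot x(s)$. A bond is *broken* if $J_{ij}s_is_j<0$. We write $J^\pm=\max(\pm J,0)$, and $J(F)$, $J^\pm(F)$ for sums over a set $F$ of bonds. For $S\subset V$, the set $\partial S$ consists of the bonds with exactly one end in $S$, and $E_S$ of those with at least one.

Every cut satisfies the *cycle inequalities*

$$\sum_{e\in Q}(1-x_e)+\sum_{e\in C\setminus Q}x_e\ge1 \tag{1}$$

for all cycles $C$ and all $Q\subset C$ of odd size. Let $\mathrm{MET}(G)$ be the set of $x\in[0,1]^E$ obeying (1). We use two known facts. First, $\mathrm{MET}(G)$ is the projection onto the bonds of the set of pair variables satisfying the *triangle inequalities* [15]

$$x_{uv}\le x_{uw}+x_{vw},\qquad x_{uv}+x_{uw}+x_{vw}\le2 . \tag{2}$$

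Second, for planar $G$ it is the convex hull of the cuts [2].

A *search tree* is a binary tree in which each inner node fixes some $x_e$ to 0 in one child and to 1 in the other. The linear program (LP) of a node minimizes $J\cdot x$ over $\mathrm{MET}(G)$ subject to the fixings above that node. A leaf is *closed* if its LP is infeasible or has value at least $W^*$. Let $\mathcal T$ be the least number of leaves of a tree whose leaves are all closed.

This definition grants the algorithm the optimal value, perfect separation and the best branching rule. Fixing a variable by its reduced cost counts as a branching with one closed child. We define $\mathcal T_m\le\mathcal T$ in the same way, but add to each LP *every* inequality that has at most $m$ nonzero coefficients and holds for the cuts obeying the fixings of the node.

As in [4], the *Bethe lattice* is a uniformly random simple $z$-regular graph, $z\ge3$, with independent Gaussian couplings of mean $\mu$ and variance one. We set $q=z-1$ and abbreviate "with probability tending to one as $N\to\infty$" by w.h.p.

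**Theorem 1.** *On the Bethe lattice with any fixed $\mu\in\mathbb R$, there are $c,\gamma>0$ such that $\mathcal T\ge\mathcal T_{\gamma N}\ge e^{cN}$ w.h.p.*

**Theorem 2.** *On the Bethe lattice, let $\mu$ depend on $N$ so that*

$$\kappa_N=\frac{\mathbb E J^-}{\mathbb E J^+}\,\frac{\ln N}{\ln q}\longrightarrow\kappa\in[0,\infty). \tag{3}$$

*(a) If $\kappa<1$, then w.h.p. $\mathcal T=1$ and the optimum of the LP is the ground state.*

*(b) If $\kappa>1$, then w.h.p. $\mathcal T\ge\exp(cN/\ln N)$ for some $c>0$.*

**Theorem 3.** *On the Bethe lattice with fixed $\mu\ge\mu_0(z)$, one can compute in polynomial time a single inequality in the pair variables, valid for all cuts, with the following property. W.h.p. the optimum of the LP formed by this inequality and (2) is the ground state.*

**Theorem 4.** *(a) On the hypercubic lattice of side $L$ in $d\ge3$ dimensions, with free or periodic boundaries and independent Gaussian couplings of fixed mean and unit variance, $\mathcal T\ge\exp(cL^d)$ w.h.p. for some $c>0$.*

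*(b) For the Sherrington–Kirkpatrick model, $\mathcal T\ge2^{N-8N^{3/4}}$ w.h.p.*

Equation (3) suggests why the two transitions seemed to coincide. At $N=1280$, the condition $\kappa_N=1$ gives $\mu\approx0.74$ for $z=4$ and $\mu\approx0.59$ for $z=6$, close to the critical values of [4]. At $N=10^6$ and $z=4$ it has moved only to $\mu\approx0.99$. This comparison is merely suggestive, since Theorem 2 is asymptotic.

We will need some properties of random regular graphs. They can be proved in the *configuration model*, a uniform pairing of $zN$ half-edges, which is simple with probability bounded below [17]. Below, $c$ and $M$ denote small and large positive constants that do not depend on $N$. W.h.p. the following hold.

- **(G1)** There is $h=h(z)>0$ such that $|\partial S|\ge\max(3,h|S|)$ whenever $1\le|S|\le0.9N$. This follows from $z$-connectivity [17] and expansion [18].
- **(G2)** Given $\eta>0$, there is $\gamma>0$ such that every set of $v\le2\gamma N$ sites spans at most $(1+\eta)v$ bonds.
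- **(G3)** There is $c_z>0$ such that every set of $v\le c_z\ln N$ sites spans at most $v$ bonds.

The last two follow by summing over $v$, because for $v\le N/4$ the expected number of $v$-sets spanning at least $u$ bonds is at most $(eN/v)^v\,2^{zv}(2v/N)^u$. In the same model, for $k=O(\ln N)$, the expected number of sites on cycles of length at most $k$ is $O(q^k)$. Finally, a site belongs to at most $(ez)^s$ connected sets of $s$ sites.

## 3. Hard instances on the Bethe lattice

### 3.1 Pinning and gluing

The basic idea is to find fractional points that beat the ground state even after many spins have been pinned.

**Lemma 1.** *Suppose that for every set $P$ of at most $2r$ sites and every $\sigma\in\{\pm1\}^P$ there is $x\in\mathrm{MET}(G)$ with $J\cdot x<W^*$ that equals the cut of $\sigma$ on the bonds inside $P$. Then $\mathcal T\ge2^r$. If, moreover, the restriction of $x$ to any $m$ bonds is an average of cuts of configurations extending $\sigma$, then $\mathcal T_m\ge2^r$.*

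*Proof.* Follow a uniformly random configuration down the tree. If a leaf can be reached, it is reached with probability $2^{-r'}$, where the *rank* $r'$ is the size of a spanning forest of its fixed bonds. If $r'\le r$, these bonds touch a set $P$ of at most $2r$ sites. Let $\sigma$ be the restriction to $P$ of a configuration that reaches the leaf. The corresponding $x$ shows that the leaf is not closed. Hence each leaf is reached with probability less than $2^{-r}$. ∎

Such points can be built by *gluing*. Partition the sites into blocks, choose a point of MET inside each block, and put $x_e=1/2$ on all bonds between blocks. A cycle not contained in one block has at least two such bonds, so it satisfies (1).

Given $P$, $\sigma$ and an integer $k\ge2$, let $R$ be the set of sites outside $P$ that lie on cycles of length at most $k$. Take as blocks $P$, the single sites of $R$, and the remainder $V_0$. Inside $P$ use the cut of $\sigma$. Inside $V_0$ put

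$$x_e=1/k\quad\text{if }J_e>0,\qquad x_e=1-1/k\quad\text{if }J_e<0 .$$

Within $V_0$, every term of (1) is at least $1/k$ and every cycle has more than $k$ bonds. Hence $x\in\mathrm{MET}(G)$, and

$$J\cdot x\le-J^-(E)+\frac1k\sum_{e\in E}|J_e|+\sum_{e\in E_{P\cup R}}|J_e| . \tag{4}$$

### 3.2 Fixed mean coupling

For a cut, $J\cdot x(s)+J^-(E)$ is the total weight $\sum|J_e|$ of the broken bonds. We first show that this weight is always extensive.

Fix a spanning tree of $G$ and a set $F$ of bonds, and ask for a configuration whose set of broken bonds is exactly $F$. The signs of the couplings on the tree determine that configuration up to a global flip. They therefore prescribe the signs on the other bonds, of which there are at least $N/2$. The probability that such a configuration exists is thus at most $p_0^{N/2}$, where $p_0<1$ is the probability of the more likely sign.

There are at most $(ez/\eta_0)^{\eta_0N}$ sets $F$ with $|F|\le\eta_0N$. For small $\eta_0$, w.h.p. every configuration therefore breaks more than $\eta_0N$ bonds. For small $t>0$, fewer than $\eta_0N/2$ bonds have $|J_e|<t$. With $c_0=\eta_0t/2$ this gives

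$$W^*\ge-J^-(E)+c_0N . \tag{5}$$

Choose a constant $k$ for which the middle term of (4) is at most $c_0N/3$. Then $|R|=o(N)$. By the Cauchy–Schwarz inequality, the last term of (4) is at most $M\sqrt{|P\cup R|\,N}$. Hence $J\cdot x<W^*$ for all $P$ with $|P|\le cN$, and Lemma 1 shows that $\mathcal T$ is exponentially large.

### 3.3 Sparse cutting planes

To bound $\mathcal T_{\gamma N}$, apply (G2) with $\eta=1/(3k+3)$. Let $F$ be a nonempty subgraph of $G[V_0]$ with at most $\gamma N$ bonds. We claim that $F$ contains either a site of degree one, or a path of $k$ bonds whose inner sites have degree two.

Suppose there is no site of degree one, and take a nontrivial component with $v$ sites and $u$ bonds. If it is a cycle, it is longer than $k$ and we are done. Otherwise, suppress the sites of degree two. This leaves a multigraph of minimum degree at least three with $u'$ edges, and $u'/3\le u-v\le\eta u$. One of its edges therefore represents at least $k+1$ bonds, which proves the claim.

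By induction on $|F|$, there is a law on the spins of $V_0$ under which each bond of $F$ is broken with probability exactly $1/k$. A bond ending in a site of degree one is simply broken with that probability. For a path as above, first sample the spins for the rest of $F$. The two end spins then fix the parity of the number of broken bonds on the path.

- If the parity is odd, break one uniformly chosen bond.
- If it is even, break a uniformly chosen pair with probability $1/2$, and otherwise none.

In both cases each bond of the path is broken with probability $1/k$.

Now take any $\gamma N$ bonds of $G$ and apply this law to those inside $V_0$. Multiply the spins of $V_0$ by a common random sign, give the sites of $R$ independent random spins, and use $\sigma$ on $P$. The mean cut equals $x$ on the chosen bonds. The second part of Lemma 1 completes the proof of Theorem 1. ∎

### 3.4 Above the threshold

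Under (3) we have $\mu\to\infty$. Let $\varphi$ be the standard normal density and put

$$a=\mathbb EJ^-=\int_0^\infty u\,\varphi(\mu+u)\,du\sim\varphi(\mu)/\mu^2 .$$

Integration by parts gives $\mathbb E(J^-)^2\le2a/\mu$. For $\kappa>0$ we obtain

$$a\sim\frac{\kappa\mu}{\log_qN},\qquad e^{-\mu^2/2}\asymp\frac{\mu^3}{\ln N},\qquad\mu^2\sim2\ln\ln N,\qquad\beta:=\frac{\mathbb E(J^-)^2}{a^2}=o(\ln N). \tag{6}$$

The ground state now gains little over the aligned state. Splitting its minority spins into connected components gives $-W^*\le\sum_SJ(\partial S)^-$, where $S$ runs over connected sets of at most $N/2$ sites. Since $y^-\le e^{-\mu y}$ for $\mu\ge1$, each term has mean at most $e^{-|\partial S|\mu^2/2}$. By (G1), $|\partial S|\ge2+h|S|/3$, so

$$\mathbb E[-W^*]\le Ne^{-\mu^2}\sum_{s\ge1}\bigl(ez\,e^{-h\mu^2/6}\bigr)^s=o(aN).$$

Let $\kappa>1$. Choose $\delta>0$ with $(1-\delta)\kappa>1$, and put $k=\lfloor(1-\delta)\log_qN\rfloor$. Then $|R|\le N^{1-\delta/2}$ w.h.p. By Chebyshev's inequality and (6), the first two terms of (4) add up to

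$$-\Bigl(1-\frac1{(1-\delta)\kappa}+o(1)\Bigr)a|E| .$$

The last term of (4) is at most $3\mu z|P\cup R|+\sum_e(|J_e|-3\mu)^+$, and the sum here has mean $o(aN)$. Thus $J\cdot x<W^*$ whenever $|P|\le cN/\ln N$. Lemma 1 gives Theorem 2(b). ∎

## 4. Exact relaxations

The opposite direction is more delicate, because the ground state is not aligned. Rare clusters flip, and the LP has to reproduce each of them exactly. We first show that it does so in a weak field. We then generate such a field in two different ways.

### 4.1 Unstable clusters

Fix $\epsilon\in(0,1/10]$. A bond is *strong* if $J_e\ge(1-\epsilon)\mu$. A connected set $S$ of at most $0.9N$ sites is *unstable* if

$$\epsilon J^+(\partial S)<2J^-(E_S).$$

A site is *safe* if it lies in no unstable set, and a bond is safe if both its ends are.

**Lemma 2.** *Let $\mu$ be larger than a constant depending on $z$ and $\epsilon$. On a graph satisfying (G1), the expected number of unstable sets of $s$ sites containing a given site is at most*

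$$e^{-\mu^2/2}\rho^s,\qquad\rho=M(z)\,e^{-\epsilon h\mu^2/8}\le1/2 .$$

*W.h.p. every unstable set has at most $c_z\ln N$ sites and contains at most one cycle.*

*Proof.* If $S$ is unstable, then $X=J^-(E_S)-\frac\epsilon2J^+(\partial S)$ is positive and one of the at most $zs$ bonds $f\in E_S$ is negative. The probability is therefore at most $\sum_f\mathbb E[\mathbf 1_{J_f<0}\,e^{\mu X}]$.

Each expectation factorizes over the bonds. The bond $f$ contributes $\frac12e^{-\mu^2/2}$, and any other inner bond contributes at most 2. Any other boundary bond contributes at most

$$\tfrac12e^{-\mu^2/2}+\mathbb Ee^{-\epsilon\mu J/2}\le2e^{-\epsilon\mu^2/4},$$

and by (G1) there are at least $hs/2$ of these. Counting connected sets gives the first claim. Once $\rho\le e^{-2/c_z}$, w.h.p. there is no unstable set with more than $c_z\ln N$ sites, and (G3) gives the rest. ∎

In particular, the expected number of unsafe sites is at most $2\rho e^{-\mu^2/2}N$.

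### 4.2 A weak field

**Lemma 3.** *Assume that every unstable set contains at most one cycle. Let $\tilde J$ be couplings with $\tilde J^+\ge\epsilon J^+$ and $\tilde J^-\le J^-$ that differ from $J$ only on safe bonds. Let $A$ be a set of at least $0.9N$ safe sites, and let $\lambda>0$ satisfy $\lambda\ge3\tilde J^-(E)/N$. Then for all pair variables obeying (2) and every site $g$,*

$$\tilde J\cdot x+\lambda\sum_{v\in A}x_{gv}\ge W^*, \tag{7}$$

*where $x_{gg}=0$.*

*Proof.* Put $y_v=1-2x_{gv}$, and let $\varsigma_e=\pm1$ be the sign of $\tilde J_e$. For a bond $e=uv$, the inequalities (2) give

$$\tilde J_ex_e+\tilde J_e^-\ge\phi_e(y):=\tfrac12|\tilde J_e|\,|y_u-\varsigma_ey_v| . \tag{8}$$

Consider the convex function

$$\Phi(y)=\sum_e\phi_e(y)+\frac\lambda2\sum_{v\in A}(1-y_v),\qquad y\in[-1,1]^V .$$

The value $\Phi(y)$ is the average, over $\theta\in(0,1)$, of its values at the points with coordinates $\operatorname{sgn}(y_v)\mathbf 1_{|y_v|>\theta}$. Hence $\Phi$ has a minimizer $y^*\in\{-1,0,1\}^V$. Choose one with as few coordinates different from 1 as possible.

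Let $S$ be a connected component of $\{y^*\ne1\}$. Resetting $y^*$ to 1 on $S$ strictly increases $\Phi$, which implies

$$\tilde J^+(\partial S)+\lambda|S\cap A|<2\tilde J^-(E_S).$$

Thus $|S\cap A|<2N/3$, so $|S|\le0.9N$ and $S$ is unstable. It follows that $y^*=1$ on all safe sites. Also, each component of $Z=\{y^*=0\}$ contains at most one cycle.

Next we freeze the sites outside $Z$. Let $\hat y$ equal $y^*$ outside $Z$ and $y$ on $Z$. Let $\check y$ equal $(y+y^*)/2$ outside $Z$ and 0 on $Z$. For every bond not contained in $Z$,

$$\phi_e(\check y)-\phi_e(y^*)\le\tfrac12\bigl(\phi_e(y)-\phi_e(\hat y)\bigr).$$

If both ends are outside $Z$, this is convexity. If $v\in Z$ and, say, $y_u^*=1$, it reduces to $y_u-1\le|y_u-\varsigma_ey_v|-(1-\varsigma_ey_v)$, which is true. The case $y_u^*=-1$ is symmetric. Summing over the bonds and using $\Phi(\check y)\ge\Phi(y^*)$, we find

$$\sum_{e\not\subset Z}\phi_e(y)+\frac\lambda2\sum_{v\in A}(1-y_v)\ge\sum_{e\not\subset Z}\phi_e(\hat y).$$

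Together with (8), this gives

$$\tilde J\cdot x+\tilde J^-(E)+\lambda\sum_{v\in A}x_{gv}\ge\sum_{e\subset Z}\bigl(\tilde J_ex_e+\tilde J_e^-\bigr)+\sum_{e\not\subset Z}\phi_e(\hat y). \tag{9}$$

The right-hand side is affine in the variables $x_e$, $e\subset Z$, and $x_{gv}$, $v\in Z$. These form a point of MET for the graph obtained by joining a copy of $g$ to all sites of $G[Z]$. That graph is planar, so the point is an average of cuts.

The right-hand side of (9) is therefore at least $\tilde J\cdot x(s)+\tilde J^-(E)$ for some configuration $s$ that equals $y^*$ outside $Z$. Since $x(s)$ vanishes on safe bonds, $\tilde J\cdot x(s)=J\cdot x(s)\ge W^*$. ∎

### 4.3 A spectral cutting plane

Both constructions of the field use a standard pruning of expanders.

**Lemma 4.** *Assume (G1), and let $E'\subset E$ omit at most $hN/20$ bonds. One can find in polynomial time a set $A$ of at least $0.9N$ sites on which $E'$ induces a graph with Laplacian gap at least $\nu=h^2/(8z)$. This graph is connected and has diameter at most $M\ln N$.*

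*Proof.* Start from $(V,E')$. While the gap is below $\nu$, Cheeger's inequality [19] and its usual sweep procedure give a set $S$ of at most half the remaining sites with at most $h|S|/2$ outgoing bonds. Remove it.

The union $X$ of the removed sets satisfies $|\partial X|\le h|X|/2+hN/20$. If $|X|\le N/10$ before a step, then $|X|\le0.9N$ after it, and (G1) again gives $|X|\le N/10$. In the final graph, balls grow by a factor $1+\nu/(2z)$ per step until they cover half of $A$, which bounds the diameter. ∎

To prove Theorem 3, take $\epsilon=1/10$ and let $E'$ be the set of strong safe bonds. By Lemma 2, w.h.p. it is found in polynomial time by listing the connected sets of at most $c_z\ln N$ sites.

We check that $E'$ is large. The number of sites in unstable sets of size at most $s_0$ is a sum of local functions of the couplings, so its variance is $O(N)$. Larger unstable sets cover on average at most $2\rho^{s_0}N$ sites, and $s_0$ is arbitrary. Hence w.h.p. at most $3\rho N$ sites are unsafe. For large $\mu$ the fraction of bonds that are not strong is also small, so Lemma 4 applies. The resulting set $A$ consists of safe sites.

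Our cutting plane is

$$\sum_{e\in E',\ e\subset A}x_e\ \ge\ \frac{\nu}{|A|}\sum_{\{u,v\}\subset A}x_{uv}. \tag{10}$$

It holds for every cut, by the variational characterization of the gap applied to $(1-s_v)/2$.

Let $x$ satisfy (2) and (10). For some $g\in A$, the right-hand side of (10) is at least $\frac\nu2\sum_{v\in A}x_{gv}$. With $\tilde J=J-\epsilon\mu\mathbf 1_{E'}$ and $\lambda=\epsilon\mu\nu/2$ we obtain

$$J\cdot x\ge\tilde J\cdot x+\lambda\sum_{v\in A}x_{gv}.$$

We have $\tilde J^+\ge\epsilon J^+$ and $\tilde J^-=J^-$. Since $J^-(E)/N\to za/2$, the condition on $\lambda$ in Lemma 3 holds for large $\mu$. Hence the LP has value $W^*$.

There are only finitely many possible pairs $(A,E')$. For each of them, a Gaussian objective almost surely has a unique minimizer in the bond variables. That minimizer is therefore the ground-state cut, which proves Theorem 3. ∎

The LP value is always a valid lower bound, so the method also certifies its answer.

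### 4.4 Packing frustrated cycles

Without (10), the negative bonds have to be cancelled by cycle inequalities. For nonnegative weights $w_C$ on cycles, call $\ell_e=\sum_{C\ni e}w_C$ the *load* of the bond $e$.

**Lemma 5.** *Assume (3) with $\kappa<1$. For small enough $\epsilon$, w.h.p. there are weights on cycles of safe bonds, each cycle having one negative bond and all its other bonds strong, such that*

$$\ell_e\le(1-4\epsilon)\mu\quad(e\text{ strong}),\qquad\ell_f\le J_f^-\quad(f\text{ negative}),$$

$$\sum_{f\text{ negative}}(J_f^--\ell_f)=o(\mu N/\ln N).$$

*Proof.* For $\kappa=0$ all weights can be zero, by Markov's inequality. Let $\kappa>0$, and choose $\delta\in(0,1)$ and $\epsilon$ with $(1+\delta)\kappa<1-5\epsilon$. Put

$$n=\lceil(1+\delta)\log_qN\rceil,\qquad\Lambda=\frac{q^{n+1}}{zN}\ge\frac{N^\delta}2,\qquad t=\lceil10\ln\ln N\rceil .$$

Let $1/\tau$ be the probability that a bond is strong, and put $\xi_e=\tau\mathbf 1_{e\text{ strong}}$. By (6), $\tau-1=O((\ln N)^{-\epsilon^2/2})$. Hence $\tau^{2t+1}\to1$ and $\tau^n=N^{o(1)}$, and we may assume $\tau/q\le2/3$.

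We begin by giving each cycle of $n+1$ bonds the weight

$$w_C^0=\Lambda^{-1}\sum_{f\in C}J_f^-\prod_{e\in C\setminus f}\xi_e .$$

*Counting cycles.* Work in the configuration model and condition on a bond $e_0$ with distinct ends. Let $\Gamma$ be the set of paths $\pi=(\pi_1,\dots,\pi_n)$ from one end to the other that close a cycle with $e_0$. Choosing the sites and half-edges of such a path gives

$$\mathbb E|\Gamma|=\frac{q^2(zq)^{n-1}\prod_{i=2}^{n}(N-i)}{\prod_{i=1}^n(zN-1-2i)}=\Lambda\bigl(1+O(n^2/N)\bigr).$$

Condition also on $\pi\in\Gamma$. A second path $\pi'\neq\pi$ consists of runs shared with $\pi$ and $m\ge1$ *detours*, which are maximal runs of new bonds. A detour has $q-1$ choices of half-edge at each end and at most $zNq$ choices at each inner site. Each of its bonds is present with conditional probability at most $1/(zN-4n-3)$. A detour of $l$ bonds with prescribed end sites therefore contributes a factor at most

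$$(1-1/q)^2\,\frac{q^{l+1}}{zN}\,\bigl(1+O(n/N)\bigr)^l .$$

If $m=1$, the two paths share exactly their first $i$ and their last $j$ bonds, for some $i,j\ge0$. The expected number of ordered pairs of this *type* $(i,j)$ is at most

$$\Lambda^2\bigl(1+O(n^2/N)\bigr)(1-1/q)^2q^{-i-j}. \tag{11}$$

Now let $m\ge2$, and let $\omega$ be the number of shared bonds. The detours together contribute at most $2\Lambda q^{-\omega}N^{-(m-1)}$. Their lengths can be chosen in at most $n^{m-1}$ ways. Each of the $m-1$ inner shared runs has at most $2n$ choices of position and direction. Weighting by $\tau^\omega$ and summing the geometric series over the lengths of the shared runs, we get $O(\Lambda)\sum_{m\ge2}(4n^2/N)^{m-1}$ for each $\pi$. The diagonal $\pi'=\pi$ adds $\tau^n$. Hence

$$\mathbb E\sum_{(\pi,\pi')\text{ not of any type }(i,j)}\tau^{\omega}=O(\Lambda^2N^{-\delta/2}). \tag{12}$$

*Concentration of the loads.* Let $I=\{t+1,\dots,n-t\}$ and define

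$$Y_\pi=\prod_{l\in I}\xi_{\pi_l},\qquad Y'_\pi=\frac1{na}\sum_{i=1}^nJ^-_{\pi_i}\prod_{l\in I\setminus\{i\}}\xi_{\pi_l},$$

$$U=\Lambda^{-1}\sum_{\pi\in\Gamma}Y_\pi,\qquad U'=\Lambda^{-1}\sum_{\pi\in\Gamma}Y'_\pi .$$

Both $Y_\pi$ and $Y'_\pi$ have mean one. With $\beta$ as in (6), every pair of paths satisfies $\mathbb EY'_\pi Y'_{\pi'}\le\beta\tau^\omega$. For a pair of type $(i,j)$ with $i,j\le t$, the shared bonds carry no factor $\xi$, so

$$\mathbb EY'_\pi Y'_{\pi'}=1+(i+j)(\beta-1)/n^2 .$$

The same statements hold for $Y$ with $\beta$ replaced by 1. The factors $(1-1/q)^2q^{-i-j}$ in (11) sum to one. From (11), (12) and $\beta=o(n)$ we conclude that

$$\mathbb E(U-1)^2+\mathbb E(U'-1)^2=O\bigl(\beta/n^2+\beta(2/3)^t+\beta N^{-\delta/2}\bigr)=o(1/\ln N). \tag{13}$$

If $e_0$ is negative, its initial load is $J^-_{e_0}U^0$, where $U^0=\Lambda^{-1}\sum_\pi\prod_{l=1}^n\xi_{\pi_l}$ is independent of $J_{e_0}$. We have $\mathbb EU^0\to1$ and $U^0\le\tau^{2t}U$. By (13), $\mathbb E|U^0-1|\to0$.

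If $e_0$ is strong, its initial load is at most $\tau^{2t+1}naU'\le(1-5\epsilon)\mu U'$. The excess over $(1-4\epsilon)\mu$ is then at most

$$\mu\bigl(|U'-1|-\epsilon\bigr)^+\le\frac{\mu}{4\epsilon}(U'-1)^2 .$$

Sum over the bonds and apply Markov's inequality. W.h.p. the total excess over the stated capacities is $o(\mu N/\ln N)$, and so is the total deficit on the negative bonds.

*Trimming.* For each overloaded bond in turn, lower the weights of the cycles through it until its capacity is respected. The total weight lost is at most the total excess.

Then delete all cycles through unsafe sites. A cycle through a site uses a strong bond there, so each unsafe site costs at most $z\mu$. By Lemma 2 and (6), the number of unsafe sites is $o(N/\ln N)$ w.h.p., because $\mu^3\rho\to0$. Finally, $\sum_{f\text{ negative}}\ell_f=\sum_Cw_C$, so the deficit on the negative bonds remains $o(\mu N/\ln N)$. ∎

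### 4.5 Below the threshold

Let $\kappa<1$, and let $x\in\mathrm{MET}(G)$ be extended to all pairs so that (2) holds. Denote by $E_0$ the set of strong safe bonds. W.h.p. it omits only $o(N)$ bonds. With the loads of Lemma 5, define

$$\tilde J_e=\begin{cases}J_e-\ell_e-\epsilon\mu,&e\in E_0,\\ J_e+\ell_e,&J_e<0,\\ J_e,&\text{otherwise.}\end{cases}$$

On $E_0$ we have $\tilde J_e\ge J_e-(1-3\epsilon)\mu\ge\epsilon J_e$. Thus $\tilde J$ satisfies the assumptions of Lemma 3, and $\tilde J^-(E)=o(\mu N/\ln N)$.

For a packed cycle $C$ with negative bond $f$, inequality (1) with $Q=\{f\}$ reads $\sum_{e\in C\setminus f}x_e-x_f\ge0$. Adding these inequalities with the weights $w_C$ gives

$$J\cdot x\ge\tilde J\cdot x+\epsilon\mu D,\qquad D=\sum_{e\in E_0}x_e . \tag{14}$$

At most $hN/40$ bonds of $E_0$ have $x_e>40D/(hN)$. Apply Lemma 4 to the remaining bonds of $E_0$. It gives a set $A$ of safe sites, any two of which are joined by at most $M\ln N$ of these bonds. For $g\in A$, the triangle inequalities then yield

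$$\sum_{v\in A}x_{gv}\le M'D\ln N,\qquad M'=40M/h .$$

The last term of (14) is therefore at least $\lambda\sum_{v\in A}x_{gv}$, with $\lambda=\epsilon\mu/(M'\ln N)$. For large $N$ this $\lambda$ exceeds $3\tilde J^-(E)/N$, and Lemma 3 gives $J\cdot x\ge W^*$.

The argument applies to all $x$ at once, so $\mathcal T=1$. The minimizer over $\mathrm{MET}(G)$ is almost surely unique and is therefore the ground-state cut. This proves Theorem 2(a). ∎

## 5. Three dimensions and the Sherrington–Kirkpatrick model

On a lattice the obstruction is local. For $d\ge3$, the lattice $\mathbb Z^d$ contains a subdivision of the complete graph $K_5$. Dilating it by a factor two gives an induced subdivision, whose set of sites we call $B$.

Define reference couplings $J^0$ on $E_B$ as follows. On each of the ten paths, one bond is $-1$ and the others are $+1$. All other bonds of $E_B$ are 0. At most six of the ten pairs of branch sites can have opposite spins, so every cut has $J^0\cdot x\ge-6$.

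Now put $x=2/3$ on the negative bonds and $x=0$ on the positive ones. Every cycle in $B$ contains at least three negative bonds, each contributing at least $1/3$ to (1). This point thus lies in MET, and its value is $-20/3$.

Place a number of translates of $B$ proportional to $N=L^d$, with disjoint sets $E_B$. Call a translate *active* if $\sum_{e\in E_B}|J_e-J_e^0|\le1/6$. These events are independent and have positive probability, so w.h.p. at least $c_1N$ translates are active.

Given $P$ and $\sigma$, glue the following blocks as in Section 3.1:

- the set $P$, with the cut of $\sigma$;
- each active translate that avoids $P$, with the fractional point above;
- the remaining sites, with the ground-state cut.

Compared with the ground state, each such translate gains at least $2/3-1/6=1/2$. Every other bond that changes touches $P$. By the Cauchy–Schwarz inequality,

$$J\cdot x\le W^*-\tfrac12(c_1N-|P|)+M\sqrt{|P|N}.$$

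This is below $W^*$ for $|P|\le cN$, and Lemma 1 proves Theorem 4(a). ∎

Branch-and-cut with cycle inequalities is thus asymptotically slower than the transfer matrix, which needs time $\exp(O(L^{d-1}))$.

For the Sherrington–Kirkpatrick model, scale the couplings to be standard Gaussians. A union bound shows that w.h.p. $|\mathcal H(s)|\le N^{3/2}$ for all $s$.

Consider a leaf reached by a configuration $\sigma$. If its rank is $N-m$, its fixed bonds divide the sites into $m$ clusters. The effective couplings between clusters,

$$\hat J_{\alpha\alpha'}=\sum_{i\in\alpha,\ j\in\alpha'}J_{ij}\sigma_i\sigma_j ,$$

are independent centered Gaussians of variance at least one, for a given signed partition. Since $\mathbb Ee^{-|\hat J|}<e^{-1/2}$, the event $\sum|\hat J_{\alpha\alpha'}|\le\frac14\binom m2$ has probability at most $\exp\bigl(-\frac14\binom m2\bigr)$. There are at most $(2N)^N$ signed partitions, so w.h.p. this event occurs for none with $m\ge8N^{3/4}$.

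Define $x$ by $1-2x_{ij}=\sigma_i\sigma_j$ inside a cluster, and by $1-2x_{ij}=\frac13\sigma_i\sigma_j\operatorname{sgn}\hat J_{\alpha\alpha'}$ between clusters. It obeys the fixings. It also obeys (2): a triangle meeting three clusters has all its values in $\{1/3,2/3\}$, and any other triangle carries an average of cuts.

The energy of $x$ is the average of $\mathcal H$ over the configurations obeying the fixings, minus $\frac13\sum|\hat J_{\alpha\alpha'}|$. For $m\ge8N^{3/4}$ and large $N$, it is therefore at most

$$N^{3/2}-\frac1{12}\binom m2<-N^{3/2},$$

and the leaf is not closed. Every closed leaf that can be reached thus has rank above $N-8N^{3/4}$. The counting in Lemma 1 proves Theorem 4(b). ∎

For comparison, a plain branch-and-bound algorithm visits $O(2^{0.451N})$ nodes on most instances of this model [16].

The lower bounds concern cycle inequalities and, in Theorem 1, sparse cutting planes. They do not cover dense Gomory cuts or semidefinite bounds, and Theorem 3 shows that a dense cut can make an exponential difference. It remains open what happens at $\kappa=1$, and how close to the magnetic transition a spectral cut keeps the relaxation exact.
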